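\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Prob}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\T}{\mathcal{T}}

\title{Subexponential Decay and Condensation for Isomorphic Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that two uniformly random plane trees of size $n$ are isomorphic with probability
\[
\exp\Big(-\frac{hn}{\log n}\Big(\log\log n+2\log\log\log n+\log\frac{\pi}{h}+o(1)\Big)\Big),
\]
where $h\approx1.036$ is the entropy per vertex of the unordered shape of the tree. Conditioned on being isomorphic, the trees condense around a single vertex of degree about $2hn/\log n$. For arbitrary simply generated trees, we prove that the probability decays exponentially if and only if the weight generating function is entire of finite order. We also find the subexponential rate, with its constant, for critical offspring distributions with an exponential moment and for those with finite variance and heavy tails. The proofs combine inequalities for power sums with probabilistic estimates.
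\end{abstract}

\section{Introduction}

The probability that two independent random trees are isomorphic measures how strongly a model concentrates on a few unordered shapes. B\'ona and Flajolet \cite{BF} found its asymptotics for phylogenetic trees, where it is exponentially small. Olsson \cite{O} did the same for labeled and unary-binary trees and proved an exponential upper bound whenever the degrees are bounded. He also discovered that no exponential bound holds for plane trees. This left open the true order of decay for plane trees, the shape of the trees that cause it, and the location of the boundary between the two kinds of behavior. In this paper we settle these three questions.

Let $w_0,w_1,\ldots$ be non-negative weights with $w_0>0$ and $w_a>0$ for some fixed $a\geq2$, and let $\Phi(z)=\sum_kw_kz^k$. The \textit{simply generated tree} $\T_n$ is a plane tree with $n$ vertices, chosen with probability proportional to $\prod_vw_{\deg(v)}$. Degree always means outdegree. If $d$ is the greatest common divisor of the $k$ with $w_k>0$, then all tree sizes are $1$ modulo $d$, and we only consider sizes that occur. Rescaling the weights to $c_1c_2^kw_k$ does not change $\T_n$.

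When $w_k=\Prob(X=k)$ for a random variable $X$, the tree $\T_n$ is the \textit{Galton--Watson tree} $\T$ with offspring distribution $X$, conditioned on its size. We identify $X$ with the root degree of $\T$ and write $t_n=\Prob(|\T|=n)$. If $X$ is \textit{critical}, i.e.\ $\E X=1$, and has finite variance $\sigma^2$, then (see \cite{J1})
\begin{equation}
\label{eq:size}
t_n\sim\frac{d}{\sigma\sqrt{2\pi}}\,n^{-3/2}.
\end{equation}
Uniform plane trees correspond to $w_k=2^{-k-1}$, with $\sigma^2=2$.

The isomorphism classes of rooted trees are the \textit{P\'olya trees}. There are at most $4^n$ of size at most $n$. For a P\'olya tree $P$ we let $W(P)=\Prob(\T\simeq P)$, and we disregard trees with $W(P)=0$. A \textit{forest} $F$ is a finite multiset of P\'olya trees. We write $m_Q$ for the multiplicity of $Q$ in $F$, $\#F$ for the number of trees and $|F|$ for the number of vertices. Any weight function $b$ on trees is extended to forests by
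\[
b(F)=(\#F)!\prod_Q\frac{b(Q)^{m_Q}}{m_Q!},\qquad\text{so that}\qquad\sum_{\#F=k}b(F)=\Big(\sum_Qb(Q)\Big)^k .
\]
If $P$ has root degree $k$ and its root branches form the forest $F$, then $W(P)=w_kW(F)$. Hence $I(P)=-\log W(P)$ is an additive functional: it is the sum, over all fringe subtrees, of the toll function
\[
f(P)=-\log w_k-\log k!+\sum_Q\log m_Q! .
\]
For critical $X$ with finite variance we define the \textit{entropy}
\[
h=\E f(\T).
\]
We will see that $0<h<\infty$ and that the isomorphism class of $\T_n$ has Shannon entropy $hn+o(n)$. Typical values of $I$ and of the closely related size of the automorphism group have been studied by Seelbach Benkner and Wagner \cite{SW} and by Olsson and Wagner \cite{OW}. Our problem concerns the far lower tail, where $I(\T_n)=o(n)$.

Let $p_n$ be the probability that two independent copies of $\T_n$ are isomorphic, and let $q_n$ be the probability of the most likely isomorphism class, so that $q_n^2\leq p_n$. For Galton--Watson trees,
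\[
p_n=\frac{Z_n}{t_n^2},\qquad\text{where}\quad Z_n=\sum_{|P|=n}W(P)^2 .
\]

\subsection{Results}

Our main result covers plane trees and all other models with geometric tails.

\begin{theorem}
\label{thm:plane}
Let $X$ be critical and suppose that $w_k^{1/k}\to1/R$ along the multiples of $d$, where $1<R<\infty$. Then both $-\log p_n$ and $-2\log q_n$ are equal to
\[
\frac{hn}{\log n}\Big(\log\log n+2\log\log\log n+\log\frac{\pi\sigma^2(R-1)^2}{2h}+o(1)\Big).
\]
For plane trees the constant term is $\log(\pi/h)$.
\end{theorem}

In particular, the largest number of plane representations of a rooted tree with $n$ vertices \cite{OEIS} is
\[
4^n\exp\Big(-\frac{hn}{2\log n}\Big(\log\log n+2\log\log\log n+\log\frac\pi h+o(1)\Big)\Big).
\]
The construction in \cite{O} gives a subexponential lower bound on $p_n$ along a subsequence. We are not aware of any earlier upper bound of comparable order, and most of our work goes into the upper bounds. They are precise enough to describe the isomorphic pairs.

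\begin{theorem}
\label{thm:shape}
Consider plane trees. Fix $0<\eta<1$ and a set $\mathcal E$ of P\'olya trees with $\Prob(\T_m\in\mathcal E)\to1$. Conditioned on two independent copies of $\T_n$ being isomorphic, their common shape has the following properties with probability tending to $1$.
\begin{enumerate}
\item Exactly one vertex has degree larger than $n^{9/10}$, and its degree lies between $(2h-\eta)n/\log n$ and $(2h+\eta)n/\log n$.
\item All but at most $\eta n$ vertices lie in branches at this vertex that belong to $\mathcal E$ and have size between $(1-\eta)h^{-1}\log n$ and $(1+\eta)h^{-1}\log n$.
\end{enumerate}
\end{theorem}

With a suitable choice of $\mathcal E$ we see that the proportion of vertices of degree $k$ still tends to $2^{-k-1}$. This differs from labeled trees, where the conditioning changes the proportion of leaves \cite{O}.

Next, we locate the boundary of exponential decay, with no further assumption on the weights. Recall that $\Phi$ is an entire function of finite order precisely when there is a $c>0$ such that $w_k\leq k^{-ck}$ for all large $k$.

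\begin{theorem}
\label{thm:criterion}
If $\Phi$ is entire of finite order, then $p_n\leq e^{-cn}$ for some $c>0$ and all large $n$. For every other weight sequence, $p_n=e^{-o(n)}$.
\end{theorem}

The range between Theorems \ref{thm:plane} and \ref{thm:criterion} is governed by one formula, even when the weights are irregular. Set $\beta_k=\frac1k\log(1/w_k)\in[0,\infty]$ and
\[
\Lambda(n)=\min_{3\leq k\leq n}\frac{\beta_k+\frac12\log\log k}{\log k}.
\]

\begin{theorem}
\label{thm:general}
Let $X$ be critical with $\E e^{cX}<\infty$ for some $c>0$, and suppose that $\Phi$ is not entire of finite order. Then
\[
(2h-o(1))\,n\Lambda(n)\leq-\log p_n\leq-2\log q_n\leq(2h+o(1))\,n\Lambda(n/\log^4n).
\]
\end{theorem}

Thus $-\log p_n\sim2hn\Lambda(n)$ whenever $\Lambda(n/\log^4n)\sim\Lambda(n)$. For example, if $\beta_k\sim(\log k)^\alpha$ with $0<\alpha<1$, then $-\log p_n\sim2hn(\log n)^{\alpha-1}$.

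Finally, there is a slowest possible rate among distributions with finite variance. Let $\kappa\approx0.85403$ be the positive root of $\sum_{j\geq1}\frac{\kappa^j}{j!(2j-1)}=1$. This constant is known from the study of the longest excursion of a random walk \cite{CER}.

\begin{theorem}
\label{thm:heavy}
For every critical $X$ with finite variance,
\[
-\log p_n\geq(2\kappa h-o(1))\frac n{\log n}.
\]
If $\beta_k=o(1/\sqrt{\log k})$ along the multiples of $d$, as is the case for power laws and stretched exponentials, then $-\log p_n\sim-2\log q_n\sim2\kappa hn/\log n$.
\end{theorem}

For infinite variance, and for weights that have no critical rescaling, Theorem \ref{thm:criterion} applies but we do not determine the rate.

The same mechanism lies behind all of the rates. A vertex of degree $k$ can carry branches of size up to $h^{-1}\log k$ at almost no cost, because there are fewer than $k$ typical branches of that size and only their multiplicities matter. What remains is the cost of the large degree and of forcing the branches to have about this size.

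In Section \ref{sec:ineq} we derive two inequalities for a vertex of large degree, and in Section \ref{sec:entropy} we study the entropy. Theorems \ref{thm:criterion} and \ref{thm:general} are proved in Section \ref{sec:decay}, Theorems \ref{thm:plane} and \ref{thm:heavy} in Section \ref{sec:sharp}, and Theorem \ref{thm:shape} in Section \ref{sec:shape}. The value of $h$ for plane trees is estimated in Subsection \ref{subsec:example}. Constants may depend on the weights throughout.

\section{Functional inequalities}
\label{sec:ineq}

The sums $\sum_PW(P)^tx^{|P|}$ satisfy functional equations \cite{O}, but these have coefficients of both signs. We use an inequality with positive terms instead.

\begin{lemma}
\label{lem:root}
Let $b$ be a non-negative weight function, $\mathcal H$ a set of P\'olya trees and $s>0$. For $0\leq i\leq k$,
\[
\sum_{\#F=i}b(F)^{1+s}\leq\bigg(\Big(\sum_{Q\in\mathcal H}b(Q)\Big)^{1+s}+k^s\sum_{Q\notin\mathcal H}b(Q)^{1+s}\bigg)^i .
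\]
\end{lemma}

\begin{proof}
Split $F$ into a forest $F'$ of $i-j$ trees from $\mathcal H$ and a forest $F''$ of $j$ other trees. Then $b(F)=\binom ijb(F')b(F'')$, and
\[
\sum_{F'}b(F')^{1+s}\leq\Big(\sum_{\mathcal H}b\Big)^{(1+s)(i-j)},\qquad
\sum_{F''}b(F'')^{1+s}\leq j!^s\Big(\sum_{\mathcal H^c}b^{1+s}\Big)^j .
\]
Since $\binom ij^{1+s}j!^s\leq\binom ijk^{sj}$, we finish by summing over $j$.
\end{proof}

Our lower bounds refine Olsson's idea of attaching many small trees to a common root.

\begin{lemma}
\label{lem:lower}
Let $(w_k)$ be a probability distribution, $k\geq3$ and $\lambda\geq0$. Let $\mathcal G$ be a set of at most $k/\log^4k$ P\'olya trees, each of size at most $M$, such that
\[
w_k^{1/k}\sum_{Q\in\mathcal G}W(Q)e^{\lambda|Q|}\geq1 .
\]
Then $-\log q_n\leq\lambda n+C(n/\log^3k+kM)$ for $n\geq n_0$, where $C$ and $n_0$ depend only on the weights.
\end{lemma}

\begin{proof}
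There are at most $(k+1)^{|\mathcal G|}$ trees with root degree $k$ and all root branches in $\mathcal G$, and the sum of $W(P)e^{\lambda|P|}$ over them is at least $1$. One of them therefore satisfies
\[
I(P)\leq\lambda|P|+O(k/\log^3k),\qquad k<|P|\leq1+kM .
\]
Given any tree, attach it to a new root together with $P$ and $a-2$ leaves. This adds $|P|+a-1$ vertices, a multiple of $d$, and increases $I$ by at most $I(P)+O(1)$. Every sufficiently large $m\equiv1\pmod d$ is the size of a tree whose degrees lie in a fixed finite set, and such a tree has $I=O(m)$. Starting from a suitable $m=O(kM)$, we reach size exactly $n$ in at most $n/k$ steps. The lemma follows, since $q_n$ is at least the weight $W$ of the final tree.
\end{proof}

\section{The entropy of Galton--Watson trees}
\label{sec:entropy}

In this section $X$ is critical with finite variance, so that $\E X(X-1)=\sigma^2$. We have $|f(\T)|\leq\phi(X)$, where $\phi(k)=|\log w_k|+\log k!$. Considering separately whether $w_k\geq e^{-k}$ or not, we get $w_k\log^2w_k\leq k^2(w_k+e^{-k})$ for $k\geq2$. Thus $\E\log^2w_X<\infty$, the constant $h$ is finite, and for $K\geq2$,
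\begin{equation}
\label{eq:phi}
\E[X\phi(X);X\leq K]=O(\log K),\qquad\E[\phi(X)^2;X\leq K]=O(\log^2K).
\end{equation}

For a real number $r\geq1$, call a tree \textit{small} if its size is at most $r$ and \textit{big} otherwise. By \eqref{eq:size}, $\epsilon=\Prob(|\T|>r)$ is of order $r^{-1/2}$. Let $T$ have root branches $T_1,\ldots,T_k$, of which $j$ are big, and let $F$ be the forest of the small ones. If $T$ is big, set
\[
\ell=1+|F|,\qquad g=-\log\big(w_k\,k(k-1)\cdots(k-j+1)\,W(F)\big),\qquad\nu=j-1 .
\]
If $T$ is small, set $\ell=g=\nu=0$. For big $T$ we then have
\begin{equation}
\label{eq:skeleton}
|T|=\ell+\sum_{T_i\text{ big}}|T_i|,\qquad I(T)\geq g+\sum_{T_i\text{ big}}I(T_i),
\end{equation}
where the two sides of the inequality differ by $\sum_{Q\text{ big}}\log m_Q!$.

We need the first two moments of $\ell$, $g$ and $\nu$ when $T=\T$. Let $N(T)$ and $J(T)$ be equal to $|T|$ and $I(T)$ for small $T$, and to $0$ for big $T$. Let $f_r=f-\sum_{Q\text{ big}}\log m_Q!$, and note that $-\log k!\leq f_r\leq|\log w_k|$. For every tree,
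\begin{equation}
\label{eq:cob}
\begin{gathered}
\ell+N(T)=1+\sum_iN(T_i),\qquad g+J(T)=f_r+\sum_iJ(T_i),\\
\nu+\mathbf 1_{\{T\text{ big}\}}=j .
\end{gathered}
\end{equation}
Given $X$, the variable $j$ is binomial with parameters $X$ and $\epsilon$. Moreover, $0\leq f-f_r\leq\log j!\leq\binom j2$. Taking expectations and using $\E X=1$ gives
\begin{equation}
\label{eq:first}
\E\ell=1,\qquad\E\nu=0,\qquad h-\sigma^2\epsilon^2/2\leq\E g\leq h .
\end{equation}
The class of $\T_m$ has Shannon entropy $\E I(\T_m)+\log t_m\leq m\log4$, so both $\E N$ and $\E J$ are $O(\sqrt r)$. We square the first identity in \eqref{eq:cob} and use $\ell N=0$. The terms $\E N^2$ cancel, leaving $\E\ell^2=1+2\E N+\sigma^2(\E N)^2$. Similarly, since small trees have root degree at most $r^2$,
\[
g^2\mathbf 1_{\{k\leq r^2\}}+J(T)^2\leq\Big(\phi(k)\mathbf 1_{\{k\leq r^2\}}+\sum_iJ(T_i)\Big)^2,
\]
and the terms $\E J^2$ cancel when we take expectations. Finally, $\nu^2=j(j-1)-\nu$. Together with \eqref{eq:phi}, this shows that
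\begin{equation}
\label{eq:second}
\E\ell^2=O(r),\qquad\E[g^2;X\leq r^2]=O(r),\qquad\E\nu^2=O(1/r).
\end{equation}

We can also see that $h>0$. When $j\leq1$ we have $g\geq0$, because $kw_k\leq1$. Let $\gamma=aw_aw_0^{a-1}\in(0,1)$. With probability $\epsilon\gamma$ the root branches are one big tree and $a-1$ leaves, and then $g=\log(1/\gamma)$. When $j\geq2$ we use $g\geq-j\log k$. Hence
\[
h\geq\E g\geq\epsilon\gamma\log(1/\gamma)-\epsilon\E\big[X\log X\cdot\min(1,\epsilon X)\big],
\]
which is positive for large $r$ by dominated convergence.

The next lemma is our basic bound on the lower tail of $I$. We will use it with two different choices of parameters.

\begin{lemma}
\label{lem:power}
There is a constant $C_1$ with the following property. Let $0<s\leq1$, $r\geq1$, $1\leq K\leq\min(r^2,1/(sr))$, $0\leq\theta\leq1$ and $0<\delta<h$. If
\[
\frac sr+s^2r+\frac{\theta^2}r+\Prob(X>K)+\sum_{K<k\leq n}w_k\big(1+C_1s\sqrt r+\epsilon(k^se^{-\theta}-1)\big)^k\leq\frac{s\delta}{C_1},
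\]
and $n>r$, then
\[
\sum_{|P|=n}W(P)^{1+s}\leq e^{-s(h-\delta)n}.
\]
\end{lemma}

\begin{proof}
Let $h'=h-\delta$ and $b(P)=W(P)e^{sh'|P|/(1+s)}$, and set
\[
Y_m=\sum_{r<|P|\leq m}b(P)^{1+s}=\E\big[e^{s(h'|\T|-I(\T))};\,r<|\T|\leq m\big].
\]
We prove by induction that $Y_m\leq\epsilon e^{-\theta}$ for $m\leq n$. This is trivial for $m\leq r$.

First consider root degrees $k\leq K$. Condition on the root degree, on the positions of the big branches and on the small branches. This determines $\ell$, $g$, $\nu$ and whether $\T$ is big. The big branches are then independent copies of $\T$ conditioned on being big. By \eqref{eq:skeleton} and the induction hypothesis, these degrees contribute at most
\[
e^{-\theta}\E[e^V;\,\T\text{ big},\,X\leq K],\qquad\text{where }V=s(h'\ell-g)-\theta\nu .
\]
When $X\leq K$ we have $V\leq sh(1+Kr)+sK\log K+1\leq2h+3$, so $e^V\leq1+V+O(V^2)$. Recall that $V=0$ for small trees. By \eqref{eq:first} and \eqref{eq:second},
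\[
\E V\leq-s\delta+O(s/r),\qquad\E[V^2;X\leq K]=O(s^2r+\theta^2/r).
\]
Furthermore, $-V\leq s|\log w_X|+s\sum_iJ(T_i)+\theta j$. Conditioning on $X$ and applying Cauchy--Schwarz gives
\begin{align*}
\E[-V;X>K]&\leq O\Big(\big(s\sqrt r+\theta/\sqrt r\big)\Prob(X>K)^{1/2}\Big)\\
&=O\big(s^2r+\theta^2/r+\Prob(X>K)\big).
\end{align*}
The contribution of the degrees $k\leq K$ is thus at most
\[
e^{-\theta}\Big(\epsilon-s\delta+O\big(s/r+s^2r+\theta^2/r+\Prob(X>K)\big)\Big).
\]

For a root degree $k>K$ we apply Lemma \ref{lem:root}, with $\mathcal H$ the set of small trees and with $b$ restricted to trees of size less than $m$. By Jensen's inequality and $sr\leq1$,
\[
\Big(\sum_{\mathcal H}b\Big)^{1+s}\leq\E\big[e^{sh'|\T|};|\T|\leq r\big]\leq1-\epsilon+O(s\sqrt r).
\]
This degree therefore contributes at most $e^hw_k\big(1-\epsilon+O(s\sqrt r)+k^s\epsilon e^{-\theta}\big)^k$. If $C_1$ is large enough, the contributions add up to at most $\epsilon e^{-\theta}$.
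\end{proof}

\begin{lemma}
\label{lem:conc}
There is a constant $C$ such that, for large $m$ and $s=m^{-1/10}$,
\begin{equation}
\label{eq:tail}
\sum_{|P|=m}W(P)^{1+s}\leq\exp\big(-s(hm-Cm^{29/30})\big).
\end{equation}
Furthermore,
\begin{equation}
\label{eq:lln}
\E|I(\T_m)-hm|=O(m^{29/30}).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:power} with $n=m$, $r=s^{-1/3}$, $K=s^{-2/3}$ and $\theta=s^{1/2}$. For $k\leq m$, the quantity $\epsilon(k^se^{-\theta}-1)$ is negative and of order $s^{2/3}$, whereas $s\sqrt r=s^{5/6}$. The sum over $k$ is thus at most $\Prob(X>K)=O(s^{4/3})$. The other terms are also $O(s^{4/3})$, so we can take $\delta=Cs^{1/3}$. This proves \eqref{eq:tail}. By Jensen's inequality it follows that
\[
\E\big((h-\delta)m-I(\T_m)\big)_+\leq s^{-1}\log(1+1/t_m)=O(m^{1/10}\log m).
\]
To prove \eqref{eq:lln}, it is now enough to show that $\E I(\T_m)=hm+O(\sqrt m\log m)$.

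We follow Janson's method for additive functionals \cite{J2}. Let $S_m$ be a sum of $m$ independent copies of $X$. By the cycle lemma, the expected number of fringe subtrees of $\T_m$ equal to a given plane tree $T$ of size $i\leq m$ is $m\rho_i\Prob(\T=T)$, where $\rho_i=\Prob(S_{m-i}=m-i)/\Prob(S_m=m-1)$. Setting $\rho_i=0$ for $i>m$, we get
\begin{equation}
\label{eq:mean}
\E I(\T_m)-hm=m\sum_i(\rho_i-1)\E[f(\T);|\T|=i].
\end{equation}
The local limit theorem gives $\rho_i=O(\sqrt{m/(m-i+1)})$ for $i\leq m$. If $\chi$ is the characteristic function of $X-1$, then the numerator and denominator of $\rho_i$ differ by
\[
\frac d{2\pi}\int_{-\pi/d}^{\pi/d}\chi(y)^{m-i}\big(1-e^{\mathrm iy}\chi(y)^i\big)\,dy .
\]
For $i\leq m/2$ the integrand is $O(e^{-cmy^2}(|y|+iy^2))$, so $\rho_i=1+O(m^{-1/2}+i/m)$. The cycle lemma also gives $\Prob(X=k,|\T|=i)=O(kw_ki^{-3/2})$ for $i\geq2$. By \eqref{eq:phi}, we then have $\E[|f(\T)|;|\T|=i]=O(i^{-3/2}\log(2i))$. With these bounds, \eqref{eq:mean} is $O(\sqrt m\log m)$.
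\end{proof}

\subsection{Example: plane trees}
\label{subsec:example}

For plane trees, $\E[-\log w_X]=\log4$ and $\Prob(X\geq k)=2^{-k}$, and the multiplicity of $Q$ among the root branches is geometric with mean $W(Q)$. Therefore
\[
h=\log4-\sum_{k\geq2}\frac{\log k}{2^k}+\sum_Q\sum_{k\geq2}\Big(\frac{W(Q)}{1+W(Q)}\Big)^k\log k .
\]
The first sum is approximately $0.5078$. Truncating the second at $|Q|\leq7$ gives $0.1573$, and hence the numerical estimate $h\approx1.036$.

\section{Exponential and subexponential decay}
\label{sec:decay}

We now prove Theorems \ref{thm:criterion} and \ref{thm:general}, starting with the upper bounds on $p_n$. Let $X$ be critical with an exponential moment, so that $\beta_k\geq2c$ for some $c>0$ and all large $k$. Fix a small $\delta>0$. We claim that there is an $s_0>0$ such that
\begin{equation}
\label{eq:Zbound}
Z_n\leq\exp\Big(-\frac{2s(h-\delta)n}{1+s}\Big)\qquad\text{whenever}\quad\frac1n<s\leq\min\big(s_0,(1-\delta)\Lambda(n)\big).
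\end{equation}
Since $Z_n\leq(\sum_{|P|=n}W(P)^{1+s})^{2/(1+s)}$, it suffices to verify the condition of Lemma \ref{lem:power}. We take $K=\log^2(1/s)$, $r=1/(sK)$ and $\theta=0$. The first four terms in the condition are $o(s)$ as $s\to0$. For $K<k\leq n$ with $w_k>0$, put $u=s\log k$. The assumption on $s$ implies that
\[
\beta_k+\tfrac12\log(1/s)\geq\frac u{1-\delta}-\tfrac12\log u\geq(1+\delta)u-C_\delta
\]
for a constant $C_\delta\geq0$. As $\beta_k\geq0$, we obtain $u-\beta_k\leq\log(1/s)/(2+2\delta)+C_\delta$. Hence
\[
w_k^{1/k}\epsilon k^s=O\big(\sqrt{sK}\,s^{-1/(2+2\delta)}\big)=o(1),
\]
uniformly in $k$ and $n$. For small $s$, the $k$-th term of the sum in Lemma \ref{lem:power} is thus at most $e^{-ck}$. The sum is $O(e^{-cK})=o(s)$, which proves \eqref{eq:Zbound}.

If $\Phi$ is entire of finite order, then $\tau\Phi'(\tau)=\Phi(\tau)$ has a positive solution, and we may rescale the weights to a critical distribution. Its generating function is still entire of finite order, so $\Lambda$ is bounded away from $0$. Using \eqref{eq:Zbound} with a fixed $s$ proves the first part of Theorem \ref{thm:criterion}.

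In the setting of Theorem \ref{thm:general}, $\Lambda(n)\to0$ and $\Lambda(n)\log n$ is bounded away from $0$. Taking $s=(1-\delta)\Lambda(n)$ and then letting $\delta\to0$ proves the first inequality of that theorem.

For the last inequality, let $k$ attain the minimum in $\Lambda(n/\log^4n)$. Note that $k\to\infty$. Let $\mathcal G$ consist of the trees with
\[
(1-2\delta)\log k\leq h|Q|\leq(1-\delta)\log k\qquad\text{and}\qquad W(Q)\geq\frac{\log^4k}k .
\]
There are at most $k/\log^4k$ such trees. By \eqref{eq:size} and \eqref{eq:lln}, their total weight is at least $c_\delta/\sqrt{\log k}$ for some $c_\delta\in(0,1)$. Lemma \ref{lem:lower} therefore applies with
\[
\lambda=h\,\frac{\beta_k+\frac12\log\log k+\log(1/c_\delta)}{(1-2\delta)\log k}\sim\frac h{1-2\delta}\,\Lambda(n/\log^4n).
\]
Its error term is $O(n/\log^3k)=o(\lambda n)$. This completes the proof of Theorem \ref{thm:general}.

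It remains to treat arbitrary weights for which $\Phi$ is not entire of finite order. We use two facts from \cite[Theorems 7.1, 7.11 and 18.6]{J1}. If $\Phi$ has a positive radius of convergence, then the weights can be rescaled to a probability distribution with $t_m^{1/m}\to1$. If the radius is $0$, then the proportion of leaves in $\T_n$ tends to $1$ in probability.

In the first case, let $k\to\infty$ along a sequence with $\beta_k=o(\log k)$. Let $\mathcal G$ be the set of all trees of some size $m=\frac12\log k+O(1)$, so that $|\mathcal G|\leq4^m\leq k/\log^4k$. Lemma \ref{lem:lower} with $\lambda=(\beta_k-\log t_m)/m$ shows that
\[
\limsup_{n\to\infty}\frac{-\log q_n}n\leq\lambda+\frac C{\log^3k},
\]
and the right hand side tends to $0$ along the sequence.

In the second case, $\T_n$ has at most $\eta n$ internal vertices with probability tending to $1$, for any fixed $\eta>0$. A plane tree is determined by the positions of its internal vertices in preorder and by their degrees, so there are at most $\sum_{i\leq\eta n}\binom ni^2$ such trees. Applying Cauchy--Schwarz and letting $\eta\to0$ gives $p_n=e^{-o(n)}$. This proves Theorem \ref{thm:criterion}.

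\section{Geometric and heavy tails}
\label{sec:sharp}

Let $X$ be critical with finite variance. For Theorems \ref{thm:plane} and \ref{thm:heavy} we need to follow the branches of a vertex of large degree more closely. Define
\[
A(M,\lambda)=\sum_{m\leq M}t_me^{\lambda m},\qquad M_k^\pm=\frac{\log k\pm(\log k)^{39/40}}h,\qquad L=\log n .
\]
The following lemma is a converse of Lemma \ref{lem:lower}. Its induction step uses the same contraction along a giant branch as the proof for bounded degrees in \cite{O}.

\begin{lemma}
\label{lem:upper}
Fix $k_0\geq3$ and let $n$ be sufficiently large. Suppose that $0\leq\lambda\leq L^{-3/4}$, that $\Delta\leq n$, and that
\[
w_k^{1/k}A(M_k^+,\lambda)\leq1-\frac1{\log k}\qquad\text{for }k_0\leq k\leq\Delta .
\]
Then the sum of $W(P)^2e^{2\lambda|P|}$, over all trees with $|P|>L^2$ and all degrees at most $\Delta$, is at most $n^{-2}$.
\end{lemma}

\begin{proof}
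Put $b(P)=W(P)e^{\lambda|P|}$. We begin with two estimates that only use $\lambda\leq L^{-3/4}$. For $m\leq L^5$ we have $\lambda\leq m^{-3/20}$, so \eqref{eq:tail} remains true with $b$ in place of $W$ and a larger $C$. Hence, for some constant $m_0$,
\begin{equation}
\label{eq:squares}
\sum_{|Q|=m}b(Q)^2\leq\exp(-hm^{9/10})\qquad\text{for }m_0\leq m\leq L^5 .
\end{equation}
If $m>M_k^+$, then $\log k\leq hm-cm^{39/40}$ for a constant $c>0$. Now use $\min(1,y)\leq y^s$ with $s=m^{-1/10}$. Since $39/40>29/30$, we find for large $k$ that
\begin{equation}
\label{eq:Ek}
E_k:=\sum_{M_k^+<|Q|\leq L^5}b(Q)\min(1,kb(Q))\leq\sum_{m>M_k^+}e^{-cm^{7/8}/2}=O(\log^{-2}k).
\end{equation}

Call a tree \textit{short} if its size is at most $L^2$, and let $\Theta_i$ be the sum of $b(F)^2$ over all forests of $i$ short trees. Write $A_k=A(M_k^+,\lambda)$, so that $A_k\geq w_0$ for large $k$. We apply Lemma \ref{lem:root} with $s=1$, where $\mathcal H$ consists of the trees with $|Q|\leq M_k^+$ or $kb(Q)\geq1$. After enlarging $k_0$, we get for $k\geq k_0$ and $i\leq k$ that
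\begin{equation}
\label{eq:Theta}
\Theta_i\leq\big((A_k+E_k)^2+E_k\big)^i\leq\Big(A_k\Big(1+\frac1{2\log k}\Big)\Big)^{2i}.
\end{equation}
Our assumption then gives
\begin{equation}
\label{eq:degree}
w_k^2\Theta_{k-j}\leq w_0^{-2j}e^{-k/\log k}\qquad\text{for }k_0\leq k\leq\Delta,\quad0\leq j\leq k .
\end{equation}
For fixed $i$, \eqref{eq:squares} and $\lambda\to0$ show that $\Theta_i\to\sum_{\#F=i}W(F)^2$ as $n\to\infty$. In particular, \eqref{eq:degree} holds up to a constant factor when $k<k_0$.

The numbers $kw_kW(F)$, where $\#F=k-1$, form a probability distribution on forests. It has an atom of mass $\gamma\in(0,1)$, so the sum of their squares is less than $1$. By dominated convergence there is a constant $\gamma_1<1$ such that, for large $n$,
\begin{equation}
\label{eq:contract}
e^{2\lambda}\sum_{1\leq k\leq\Delta}k^2w_k^2\Theta_{k-1}\leq\gamma_1 .
\end{equation}

Let $U_m$ be the sum of $b(P)^2$ over the trees with $L^2<|P|\leq m$ and degrees at most $\Delta$. Assume inductively that $U_{m-1}\leq n^{-2}$. The trees with at least one root branch that is not short contribute at most
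\[
e^{2\lambda}\sum_{k\leq\Delta}w_k^2\sum_{j=1}^k\binom kj^2j!\,\Theta_{k-j}\,n^{-2j}\leq\gamma_1n^{-2}+O\Big(n^{-4}\sum_{k\geq2}k^4e^{-k/\log k}\Big)
\]
to $U_m$. Here we used \eqref{eq:contract} for $j=1$, and for $j\geq2$ we used \eqref{eq:degree}, $\binom kj^2j!\leq k^{2j}/j!$ and $k\leq n$. A tree whose root branches are all short has either size at most $L^5$ or root degree at least $L^3-1$. By \eqref{eq:squares} and \eqref{eq:degree} respectively, these trees contribute $o(n^{-2})$. Thus $U_m\leq(\gamma_1+o(1))n^{-2}\leq n^{-2}$, where the error term does not depend on $m$.
\end{proof}

We next evaluate $A$. Let
\[
G(u)=\int_0^1(e^{ux}-1)x^{-3/2}\,dx=2\sum_{j\geq1}\frac{u^j}{j!(2j-1)} .
\]
This function is increasing, $G(\kappa)=2$, and $G(u)\sim e^u/u$ as $u\to\infty$. We insert \eqref{eq:size} into
\[
A(M,\lambda)=1+\sum_{m\leq M}t_m(e^{\lambda m}-1)-\Prob(|\T|>M)
\]
and replace the sums by integrals. As $M\to\infty$, uniformly for $0\leq u\leq\log M$, this gives
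\begin{equation}
\label{eq:A}
A(M,u/M)=1+\frac{G(u)-2+o(1+G(u))}{\sigma\sqrt{2\pi M}} .
\end{equation}

For the lower bounds on $q_n$, let $k$ be the largest multiple of $d$ below $n/\log^4n$, let $M=M_k^-$, and let
\[
\mathcal G=\{Q:\ |Q|\leq M,\ W(Q)\geq k^{-1}\log^4k\}.
\]
Then $|\mathcal G|\leq k/\log^4k$. By \eqref{eq:lln} and Markov's inequality, uniformly for $m\leq M$,
\[
\Prob(\T_m\notin\mathcal G)=O(m^{29/30}M^{-39/40})=o\big((m/M)^{29/30}\big).
\]
The trees outside $\mathcal G$ thus contribute $o\big(M^{-1/2}+\sum_{m\leq M}t_m(e^{\lambda m}-1)\big)$ to $A(M,\lambda)$. In other words, \eqref{eq:A} also holds for $A_{\mathcal G}(\lambda)=\sum_{Q\in\mathcal G}W(Q)e^{\lambda|Q|}$, with $u=\lambda M$. By Lemma \ref{lem:lower},
\begin{equation}
\label{eq:low}
-\log q_n\leq\lambda n+O(n/L^3)\qquad\text{whenever}\quad w_k^{1/k}A_{\mathcal G}(\lambda)\geq1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
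Put
\[
u_n=\frac12\log L+\log\log L+\frac12\log\frac{\pi\sigma^2(R-1)^2}{2h},
\]
so that $G(u_n)\sim(R-1)\sigma\sqrt{2\pi L/h}$. Fix a real number $y$ and let $\lambda=h(u_n+y)/L$. Both $\lambda M_n^+$ and $\lambda M_k^-$, with $k$ as above, are equal to $u_n+y+o(1)$. By \eqref{eq:A}, both $A(M_n^+,\lambda)$ and $A_{\mathcal G}(\lambda)$ tend to $1+(R-1)e^y$.

If $y>0$, this limit exceeds $R$ and \eqref{eq:low} applies. If $y<0$, the limit is less than $R$. Since $A$ is increasing in $M$, Lemma \ref{lem:upper} then applies with $\Delta=n$ and gives $Z_n\leq e^{-2\lambda n}$. As $q_n^2\leq p_n=O(n^3Z_n)$ and $y$ can be arbitrarily close to $0$, both $-\log p_n$ and $-2\log q_n$ are $2hn(u_n+o(1))/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Let $\lambda=h(\kappa+y)/L$. If $-\kappa<y<0$ and $n$ is large, then $\lambda M_k^+\leq\kappa+y/2$ for all $k\leq n$. By \eqref{eq:A}, there are $c>0$ and $k_0$ such that $A(M_k^+,\lambda)\leq1-c/\sqrt{\log k}$ for $k_0\leq k\leq n$. Since $w_k\leq1$, Lemma \ref{lem:upper} gives $Z_n\leq e^{-2\lambda n}$, which proves the first statement.

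If $y>0$, then $A_{\mathcal G}(\lambda)\geq1+c/\sqrt{\log k}$ for some $c>0$, where $k$ is as in \eqref{eq:low}. The assumption on $\beta_k$ allows us to apply \eqref{eq:low}, and the second statement follows.
\end{proof}

\section{The shape of isomorphic plane trees}
\label{sec:shape}

We prove Theorem \ref{thm:shape}. Now $w_k=2^{-k-1}$, and the common shape is equal to $P$ with probability $W(P)^2/Z_n$. Set
\[
M=L/h,\qquad\lambda=u_n/M,\qquad x(Q)=|Q|/M,\qquad b(Q)=W(Q)e^{\lambda|Q|}.
\]
Theorem \ref{thm:plane} says that $Z_ne^{2\lambda n}=e^{o(n/M)}$. Call a vertex a \textit{hub} if its degree exceeds $\Delta=n^{9/10}$. The plan is to pool the branches of all hubs into one forest, to determine what this forest looks like, and then to show that it is unlikely to be divided between several hubs.

\subsection{Pooling the branches}

Let $P$ have size $n$ and hubs $v_1,\ldots,v_H$, listed in some fixed order. Then $H\leq n^{1/10}$. From each $v_i$ we remove the forest $F_i$ of its hub-free branches. Let $B$ be the tree that remains, and let $F$ be the multiset union of the $F_i$. At most $H$ children of hubs remain in $B$, because each of them is a hub or leads to one without passing another. Thus $B$ is hub-free and $k_i=\#F_i\geq\Delta/2$.

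A plane representation of $P$ is determined by one of $B$, the locations of $v_1,\ldots,v_H$ in it, ordered plane representations of the $F_i$, and the positions of the remaining children of hubs among their siblings. Hence
\[
W(P)\leq n^{2H}\,W(B)\,2^{-\#F}\prod_iW(F_i).
\]
Each tuple $(B,F_1,\ldots,F_H)$ comes from at most $n^H$ trees, and there are $n^{O(n^{1/10})}$ choices of $(H,k_1,\ldots,k_H)$. For each such choice, the sum of $\prod_iW(F_i)$ over all ways of dividing $F$ is $W(F)$, since $W(F)$ is the probability that $\#F$ independent copies of $\T$ form $F$. For large $n$, the trees that give a particular pair $(B,F)$ therefore satisfy
\begin{equation}
\label{eq:pool}
\sum_PW(P)^2\leq e^{n^{1/9}}\big(W(B)\,2^{-\#F}W(F)\big)^2 .
\end{equation}
Write $\omega(F)=(2^{-\#F}b(F))^2$. We conclude that a set of pairs $(B,F)$ has probability $o(1)$ if the sum of $b(B)^2\omega(F)$ over it is at most $e^{-cn/M}$ for some fixed $c>0$.

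\subsection{The pooled forest}

Let $\lambda_1=\lambda+1/M$ and $b_1(Q)=W(Q)e^{\lambda_1|Q|}$. By \eqref{eq:A} we have $A(M_\Delta^+,\lambda_1)\to1$, so Lemma \ref{lem:upper} applies to $\lambda_1$ and $\Delta$. Combining it with \eqref{eq:squares} and \eqref{eq:Ek}, we get
\begin{equation}
\label{eq:hubfree}
\sum_Qb_1(Q)^2=O(1),\qquad\sum_{|Q|>M_n^+}b_1(Q)\min(1,nb_1(Q))=o(1).
\end{equation}
Here and in the rest of this subsection, all sums run over hub-free trees and forests. The argument for \eqref{eq:Theta} now shows that, uniformly in $k\leq n$ and in all weight functions $0\leq\tilde b\leq eb_1$,
\begin{equation}
\label{eq:tilt}
\sum_{\#F=k}\big(2^{-k}\tilde b(F)\big)^2\leq\Big(\frac12\sum_{|Q|\leq M_n^+}\tilde b(Q)+o(1)\Big)^{2k}.
\end{equation}
Let $\mu$ be the measure that gives mass $b(Q)/2$ to each tree of size at most $M_n^+$. By \eqref{eq:A}, $A(M_n^+,\lambda)\to2$, while $A(yM,\lambda)\to1$ for each fixed $0<y<1$. Thus the distribution of $x$ under $\mu$ converges to the uniform distribution on $\{0,1\}$.

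First take $\tilde b=be^{-\delta x}$ with $\delta>0$ fixed. The base in \eqref{eq:tilt} is eventually less than $1$, so $\sum_{|F|\leq n}\omega(F)\leq(n+1)e^{2\delta n/M}$. As $\delta$ is arbitrary, this sum is at most $e^{o(n/M)}$. On the other hand, \eqref{eq:hubfree} gives $\sum_{|B|\geq\delta n}b(B)^2=O(e^{-2\delta n/M})$. It follows that $|B|/n\to0$ and $|F|/n\to1$ in probability.

Next, let $\psi$ be a function on trees, possibly depending on $n$, with $|\psi|\leq1+2x$ and $\int\psi\,d\mu\to0$. Let $\Psi(F)=\sum_Qm_Q\psi(Q)$. Take $\tilde b=be^{t(\psi-\delta x)}$, where $0<\delta<1$ and $0<t\leq\frac12$. The base in \eqref{eq:tilt} is $1-t\delta/2+O(t^2)+o(1)$, which is eventually less than $1$ for a small fixed $t$. The forests with $|F|\leq n$ and $\Psi(F)\geq2\delta n/M$ then satisfy
\[
\sum_F\omega(F)\leq(n+1)e^{-2t\delta n/M}.
\]
The same holds for $-\psi$, and $\sum_Bb(B)^2=O(1)$. Hence $\Psi(F)=o(n/M)$ in probability.

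The choice $\psi=1-2x$ shows that $\#F=(2+o(1))n/M$ in probability. For a second choice, call $Q$ \textit{good} if $Q\in\mathcal E$ and $|x(Q)-1|\leq\eta$, and let $\psi=x\mathbf 1_{\{Q\text{ not good}\}}$. On trees of size $m$, the measure $\mu$ is proportional to the distribution of $\T_m$, so $\int\psi\,d\mu\to0$. Thus all but $o(n)$ vertices lie in good trees of $F$.

We also need that $F$ contains at least $\sqrt n$ different trees with probability tending to $1$. Let $\mathcal S$ be a set of at most $\sqrt n$ trees of size at most $M_n^+$. There are $e^{O(\sqrt n\log n)}$ such sets. In $\sum_{Q\in\mathcal S}b(Q)$, the trees of size at most $0.9M$ contribute at most $1+o(1)$. The larger trees with $W(Q)\geq n^{-0.8}$ have $I(Q)\leq\frac89h|Q|$, so they contribute $o(1)$ by \eqref{eq:lln}. The others contribute at most $n^{-0.3}e^{\lambda M_n^+}=o(1)$.

Let $\tilde b$ be equal to $b$ on $\mathcal S$ and on trees larger than $M_n^+$, and to $0$ elsewhere. The base in \eqref{eq:tilt} is then at most $\frac12+o(1)$. Summing over $\mathcal S$, we see that the forests with $n/M\leq\#F\leq n$ and fewer than $\sqrt n$ different trees satisfy
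\[
\sum_F\omega(F)\leq e^{O(\sqrt n\log n)}(2/3)^{2n/M},
\]
as required.

\subsection{Uniqueness of the hub}

It remains to rule out that $H\geq2$ while $F$ contains at least $\sqrt n$ different trees. Let $k=\#F$ and $y=k_1/k$. Both $y$ and $1-y$ are at least $\frac12n^{-1/10}$. If $a_Q$ is the multiplicity of $Q$ in $F_1$, then
\[
\frac{\prod_iW(F_i)}{W(F)}\leq\frac{W(F_1)W(F\setminus F_1)}{W(F)}=\frac{\prod_Q\binom{m_Q}{a_Q}}{\binom k{k_1}}=\frac{\prod_Q\Prob(\mathrm{Bin}(m_Q,y)=a_Q)}{\Prob(\mathrm{Bin}(k,y)=k_1)} .
\]
The last denominator is at least $1/(k+1)$, since $k_1$ is the mode. Each factor with $m_Q\geq1$ is at most $\max(y,1-y)$. The ratio is therefore at most $(n+1)\exp(-n^{2/5}/2)$, and for the trees in question we gain this factor in \eqref{eq:pool}. For large $n$, their total contribution to $Z_n$ is at most
\[
e^{-n^{1/3}}\sum_{|B|+|F|=n}\big(W(B)\,2^{-\#F}W(F)\big)^2 .
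\]

To compare this sum with $Z_n$, attach $B$ and the trees of $F$ to a new root. The result has size $n+1$ and weight at least $\frac14W(B)2^{-\#F}W(F)$, and it arises from at most $n$ pairs. The sum is thus at most $16nZ_{n+1}$. Next, choose a leaf in each tree $P$ of size $n+1$ and delete it to obtain $P'$. A leaf can be inserted into a plane tree of size $n$ in $2n-1$ ways, so $W(P)\leq nW(P')$. Each $P'$ arises from at most $n$ trees, and hence $Z_{n+1}\leq n^3Z_n$.

The probability of the event in question is thus at most $16n^4e^{-n^{1/3}}$. With probability tending to $1$ there is exactly one hub. Its branches form $F$, and its degree is $\#F=(2h+o(1))n/\log n$. Together with the previous subsection, this proves Theorem \ref{thm:shape}.

\end{document}
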